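# Limits of Complex Monge–Ampère Measures under Convergence in Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weak limits of Monge–Ampère measures along sequences of quasi-plurisubharmonic functions that converge in capacity. The result holds on every compact Kähler manifold of dimension $n\ge2$ and in every big class. The non-pluripolar measure of the limit function survives, and the missing mass can reappear anywhere. Hence Xing's continuity theorem characterizes the functions of full mass. If the capacity is replaced by the one of order $n-1$, every measure of the right mass is a limit, even at a smooth function. As an application we disprove a description of the domain of the Monge–Ampère operator proposed by Coman, Guedj and Zeriahi.

*2020 Mathematics Subject Classification.* 32W20, 32U20, 32Q15.

## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold of dimension $n\ge 2$, and $\theta$ is a smooth closed real $(1,1)$-form whose class is big. The case $\theta=\omega$ already contains the main difficulty. For $u\in PSH(X,\theta)$ we put $\theta_u=\theta+dd^cu$ and denote by $MA(u)=\langle\theta_u^n\rangle$ the non-pluripolar Monge–Ampère measure [BT2][GZ1][BEGZ]. Its mass is at most the volume $V$ of the class. The functions for which it equals $V$ form the class $\mathcal E(X,\theta)$. This class contains the functions with minimal singularities, which for $\theta=\omega$ are the bounded ones.

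For $k=n-1,n$ and a Borel set $E$, let
$$Cap_k(E)=\sup\Big\{\int_E\omega_v^k\wedge\omega^{n-k}:\ v\in PSH(X,\omega),\ -1\le v\le0\Big\}.$$
We say that $u_j\to u$ in $Cap_k$ if $Cap_k(|u_j-u|>s)\to0$ for all $s>0$. Convergence *in capacity* means convergence in $Cap_n$. It implies convergence in $Cap_{n-1}$, since $Cap_{n-1}\le2^nCap_n$.

The Monge–Ampère operator is discontinuous in $L^1$ [C1][L]. For convergence in capacity, Xing removed a common minorant from a theorem of Guedj and Zeriahi [GZ1] and obtained the following.

**Theorem A [X2].** *The operator $MA$ is weakly continuous on $\mathcal E(X,\omega)$ with respect to convergence in capacity.*

Dinew and Hiep [DH] sharpened the accompanying stability results. Darvas, Di Nezza and Lu extended Theorem A to big classes and arbitrary singularities, as a semicontinuity statement.

**Theorem B [DDL1][DDL2].** *If $u_j\to u$ in capacity in $PSH(X,\theta)$, then every weak cluster point of $MA(u_j)$ dominates $MA(u)$.*

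Theorem B does not locate the missing mass $V-\int_X MA(u)$. One might expect it to stay at the poles of $u$, at least when they are isolated. Cegrell [C2] proved a local result of this kind when the $u_j$ have a common minorant in the domain of the operator. Our main result shows that without a minorant there is no restriction at all.

**Theorem 1.** *Let $u\in PSH(X,\theta)$ and let $\mu$ be a positive measure on $X$. There are $u_j\in PSH(X,\theta)$ with $u_j\to u$ in capacity and $MA(u_j)\to\mu$ weakly if and only if*
$$\mu\ge MA(u)\qquad\text{and}\qquad\mu(X)\le V.$$
*If moreover $\mu(X)=V$, the $u_j$ can be chosen with minimal singularities, and smooth with $\theta_{u_j}>0$ when $\theta$ is Kähler.*

The "only if" part is Theorem B, and it gives Theorem A when $u$ has full mass. The new part is the converse. It shows that continuity holds at no function outside $\mathcal E(X,\theta)$, whatever measure one assigns to that function (Corollary 1).

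The phenomenon is visible on $\mathbb P^2$. Let first $\varepsilon\to0$ and then $N\to\infty$ in
$$\frac1{N+1}\log\max\big(|z_1^Nz_2-\varepsilon z_0^{N+1}|,\,|z_2|^{N+1}\big)-\log|z|.$$
These functions have all their mass at $[0:1:0]$. They converge in capacity to $\log\max(|z_1|,|z_2|)-\log|z|$, which has all its mass at $[1:0:0]$. The mass travels along the line $z_2=0$. A general Kähler manifold may contain no compact curve, and we use analytic discs instead.

For uniformly bounded sequences, convergence in $Cap_{n-1}$ already implies convergence of the measures [X1]. Locally, a common minorant in the domain of the operator also suffices [C2]. It is therefore natural to ask whether Theorem A holds for $Cap_{n-1}$. It fails as badly as possible.

**Theorem 2.** *For every $u\in PSH(X,\theta)$ and every positive measure $\mu$ of mass $V$, there are $u_j\in PSH(X,\theta)$ with minimal singularities such that $u_j\to u$ in $Cap_{n-1}$ and $MA(u_j)\to\mu$ weakly. When $\theta$ is Kähler, they can be chosen smooth with $\theta_{u_j}>0$.*

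In particular this answers the compact version of Bedford's question on cluster measures under $L^1$ convergence [DGZ, Question 2]. In domains of $\mathbb C^n$, Qin [Q] has recently shown that, under suitable hypotheses, every positive Radon measure occurs as a limit under $L^1_{loc}$ convergence.

Finally, let $DMA(X,\omega)$ be the set of $u$ such that $\omega_{u_j}^n$ has one and the same limit for all bounded $\omega$-plurisubharmonic sequences $u_j\searrow u$. For surfaces, Coman, Guedj and Zeriahi [CGZ] suggested that this set is the class $\mathcal E(\omega,\omega)$ of functions for which $\omega_u\wedge\omega$ does not charge $\{u=-\infty\}$. Theorem 3 in Section 3 shows that this is false on every compact Kähler surface.

The main step is Lemma 2. It says that a suitable singularity of mass one, placed in any given open set, forces an approximate Lelong number one at any given point. We obtain it from the discs of Poletsky [P] and Rosay [R], thickened by the Stein neighbourhood method familiar from [LS]. We then impose such singularities on an envelope and count the mass on its contact set, as is customary for rooftop envelopes [DDL1].

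## 2. Approximation Theorems with Prescribed Limit Measures

We normalize $d^c$ so that $(dd^c\log|z|)^n=\delta_0$. After multiplying $\omega$ by a constant we may assume $\theta\le\omega$. We use the following known facts.

* **(F1)** If $u\le v+O(1)$, then $\int_X MA(u)\le\int_X MA(v)$ [BEGZ][WN].
* **(F2)** If $u\le v$ are locally bounded and $\theta$-plurisubharmonic on an open set, then $MA(u)\le MA(v)$ on $\{u=v\}$ [GZ2].
* **(F3)** Let $\kappa_t(s)=\min(1,\max(0,s+t+1))$. If $u_j\to u$ in capacity, then $\kappa_t(u_j)MA(u_j)\to\kappa_t(u)MA(u)$ weakly. This is the convergence theorem for uniformly bounded functions and quasicontinuous weights [GZ2, Theorem 4.26], applied locally to truncations.
* **(F4)** Decreasing convergence implies convergence in capacity, and convergence in either capacity implies convergence in $L^1$. Moreover $Cap_n(u<\sup u-t)\le C/t$ for $u\in PSH(X,\omega)$ [GZ2].

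All these modes of convergence are metrizable, so diagonal arguments are allowed.

Let $\Delta$ be the unit disc and $|I|$ the normalized length of $I\subset\partial\Delta$. Write $\|\cdot\|$ for the maximum norm and $P_s=\{\|z\|<s\}\subset\mathbb C^n$. We begin with a family of discs.

**Lemma 1.** *Fix coordinates $z$ centred at $p\in X$ whose range contains $\overline P_4$. There is a constant $B$ with the following property. Let $U\subset X$ be open and nonempty, and let $0<\delta<1/10$. Then there exist a holomorphic map $S$ from a neighbourhood of $\overline\Delta\times\overline P_2$ to $X$, a function $h$ holomorphic near $\overline\Delta$, and a finite union $I\subset\partial\Delta$ of closed arcs with $|I|>1-\delta$, such that*

(a) *$\frac12<|h(\zeta)|<1$ and $\|S(\zeta,z)-h(\zeta)z\|<\delta$ on $I\times\overline P_2$;*

(b) *$S(\{0\}\times\overline P_2)\subset U$, and $\partial_zS(0,0)$ is invertible;*

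(c) *$|\partial_zS|_\omega\le B$ on $\overline\Delta\times\overline P_1$.*

*Proof.* By Rosay's theorem [R], if $\psi$ is upper semicontinuous on a complex manifold, then the infimum of the boundary means of $\psi$ over the analytic discs centred at $x$ is plurisubharmonic in $x$. For $\psi=-\mathbf 1_{P_{\delta/2}}$ this infimum is constant on $X$, hence equal to $-1$. So there are a disc $\Delta'\supset\overline\Delta$, a holomorphic map $f:\Delta'\to X$ and a finite union of closed arcs $I\ne\partial\Delta$ with
$$f(0)\in U,\qquad f(I)\subset P_{\delta/2},\qquad |I|>1-\delta.$$

Next we use [F, Theorem 2.1]: if $\Gamma$ is a closed Stein subvariety of a complex space, $K$ is a compact set holomorphically convex in some Stein neighbourhood, and $K\cap\Gamma$ is holomorphically convex in $\Gamma$, then $K\cup\Gamma$ has a Stein neighbourhood. Since $I$ is polynomially convex, this applies in $\Delta'\times X$ to the graph $\Gamma$ of $f$ and to $K=I\times\overline P_3$.

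Embed the Stein neighbourhood in a Euclidean space by a map $\iota$. A holomorphic retraction onto the image gives an open neighbourhood $\Omega$ of that image and a holomorphic map $\pi:\Omega\to X$ with $\pi(\iota(\zeta,x))=x$. Put $\gamma(\zeta)=\iota(\zeta,f(\zeta))$.

By the Oka–Weil theorem, $\iota(\zeta,f(\zeta)+z)-\gamma(\zeta)$ can be approximated on $I\times\overline P_2$ by a polynomial map $Q$ with $Q(\zeta,0)=0$. For a close approximation we have
$$\gamma(\zeta)+Q(\zeta,z)\in\Omega,\qquad\|\pi(\gamma(\zeta)+Q(\zeta,z))-z\|<\delta$$
on $I\times\overline P_2$. The same then holds on $O\times\overline P_2$ for some open set $O\supset I$ with $0\notin O$.

Let $\chi$ be the harmonic extension of $-\operatorname{dist}(\cdot,I)$ from $\partial\Delta$. It is negative on $\overline\Delta\setminus I$. For large $M$, let $h$ be the exponential of a polynomial with $M\chi-\frac23<\log|h|<M\chi$ on $\overline\Delta$. Then $|h|<1$ on $\overline\Delta$, $|h|>\frac12$ on $I$, and $h$ is as small as we wish on $\overline\Delta\setminus O$. Thus
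$$S(\zeta,z)=\pi\big(\gamma(\zeta)+Q(\zeta,h(\zeta)z)\big)$$
is well defined and satisfies (a). For $\zeta\notin O$ the map $S(\zeta,\cdot)$ is as close to the constant $f(\zeta)$ as we wish. This gives the first part of (b). Cauchy's estimates, for $\zeta$ inside and outside $O$, give (c).

By (a), $\partial_zS(\zeta,0)$ is invertible for $\zeta\in I$, and therefore for $\zeta$ outside a discrete set. Composing with an automorphism of $\Delta$ close to the identity, we obtain the rest of (b). $\square$

For $(\zeta,y)\in\mathbb C\times\mathbb C^{n-1}$ and an integer $N\ge1$, set
$$\Psi_N(\zeta,y)=\max\Big(\frac1N\log|y_1-\zeta^N|,\ \log\|y\|\Big).$$
This is the pull-back of $\max(\frac1N\log|s|,\log\|y\|)$ by the proper map $(\zeta,y)\mapsto(y_1-\zeta^N,y)$, which has degree $N$. Hence $(dd^c\max(\Psi_N,-A))^n$ is a probability measure, and its support shrinks to the origin as $A\to\infty$. A *unit pole* at $q\in X$ is a function that equals some $\Psi_N$ in some coordinates centred at $q$. Inequalities of the form $w\le c\Psi+O(1)$ are meant near $q$.

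**Lemma 2.** *Let $z$ be coordinates centred at $p$, let $U\subset X$ be open and nonempty, and let $0<c'<c$. For arbitrarily large $t$ there is a unit pole $\Psi$ at a point of $U$ with the following property. Every $w\in PSH(X,\omega)$ with $w\le0$ and $w\le c\Psi+O(1)$ satisfies*
$$w\le-c't\quad\text{on }\{|z|\le e^{-t}\}.$$

*Proof.* Dividing $w$ and $\omega$ by $c$, we may assume $c=1$. Since $c'<1$ is arbitrary, we may dilate the coordinates so that Lemma 1 applies. Write $z=(z_1,z')$. Let $t$ be a large integer, put $r=e^{-t}$, and take $S,h,I$ from Lemma 1 with $\delta=r/20$. Property (a) holds for $\zeta$ in a small neighbourhood $O$ of $I$. Below, $a$ and $L$ are integers with
$$2\le L\le a-3,\qquad a\le t,$$
and $T_a$ is the torus $|z_2|=\dots=|z_n|=e^{-a}$ with its Haar probability measure. Constants $C$ do not depend on $t,a,L$ or $w$.

*Step 1: choice of coordinates at the pole.* Let $\zeta\in O$, $|\sigma|<1$ and $\|z'\|<\frac14$. By (a), the differential of $S(\zeta,z)-h(\zeta)z$ in $z$ has norm at most $\delta$ on $\overline P_1$. The contraction principle gives a unique $y$ with $\|y\|<1$ such that $S(\zeta,(\sigma,y))$ has the form $(g,z')$. Both $y$ and $g$ are holomorphic in $(\zeta,\sigma,z')$, and
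$$\|y-z'/h\|\le2\delta,\qquad|g-h\sigma|\le\delta.\tag{1}$$
By Cauchy's estimate,
$$|g(\zeta,\sigma,z')-g(\zeta,\tilde\sigma,z')|\ge\tfrac14|\sigma-\tilde\sigma|\qquad(|\sigma|,|\tilde\sigma|\le\tfrac12).\tag{2}$$

Let $\tau$ be uniformly distributed in the bidisc $|\tau_1|,|\tau_2|<r/4$, and put
$$F(\zeta,y)=S\big(\zeta,(\tau_1+\tau_2\zeta,y)\big).$$
Let $G(\zeta,z')$ and $Y(\zeta,z')$ be the values of $g$ and $y$ at $\sigma=\tau_1+\tau_2\zeta$. Then $F(\zeta,Y)=(G,z')$, and $|G|<r$ for $\zeta\in O\cap\overline\Delta$. By (1),
$$Y_1\ne0,\qquad\|Y\|\le3e^{-a}\qquad(z'\in T_a).\tag{3}$$

For distinct $\zeta,\tilde\zeta\in I$ we have
$$\operatorname{Prob}\big(|G(\zeta,z')-G(\tilde\zeta,z')|\le\varepsilon\big)\le\frac{C\varepsilon^2}{r^2|\zeta-\tilde\zeta|^2}.\tag{4}$$
Indeed, when $\tau_1+\tau_2\tilde\zeta$ is fixed, (2) confines $\tau_2$ to a set of diameter at most $8\varepsilon/|\zeta-\tilde\zeta|$.

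Let $D(z')\ge0$ be the mean value over $(\zeta,\tilde\zeta)\in I\times I$ of
$$\log\frac{2r}{|G(\zeta,z')-G(\tilde\zeta,z')|}.$$
We can fix $\tau$ so that the following hold.

(i) $D(0)\le C$.

(ii) For each $a$ and almost every $z'\in T_a$, the points $\zeta\in I$ such that $G(\zeta,z')=G(\tilde\zeta,z')$ for some other $\tilde\zeta\in I$ form a null set.

(iii) $F$ is biholomorphic near $(0,0)$.

In fact, by (4) the expectation of the logarithm above is at most $C-\log|\zeta-\tilde\zeta|$. So (i) holds with positive probability.

For (ii), fix $\zeta$, $z'$ and $d>0$. The function $G$ is Lipschitz on $I$, uniformly in $\tau$. So the event that a coincidence occurs with $|\tilde\zeta-\zeta|\ge d$ is covered by $O(1/\varepsilon)$ events of probability $O(\varepsilon^2)$, and it has probability zero. By Fubini's theorem, (ii) holds almost surely.

The Jacobian of $F$ at $(0,0)$ is affine in $\tau_2$, with leading coefficient $\det\partial_zS(0,(\tau_1,0))\not\equiv0$. So (iii) also holds almost surely.

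By (i) and the submean inequality in $z'$, the mean of $D$ over each $T_a$ is at most $C$.

*Step 2: choice of $N$.* By (c) there is a function
$$H=A(|\zeta|^2-1)+C(|y|^2-n)\le0$$
with $dd^cH\ge F^*\omega$ on $\overline\Delta\times\{\|y\|\le1\}$. Only $A$ depends on $t$. Let $\varpi(\zeta)$ be the harmonic measure of $I$ in $\Delta$, and define
$$O^*=\{\zeta\in O\cap\Delta:\ \varpi(\zeta)>1-1/t,\ \ A(1-|\zeta|^2)<1\},$$
$$E_N(z',L)=\{G(\zeta,z'):\ \zeta\in O^*,\ |\zeta^N-Y_1(\zeta,z')|<\tfrac12e^{-NL}\}\subset\{|z_1|<r\}.$$

Let $z'\in T_a$ be as in (ii), with $D(z')<\infty$. We claim that for all large $N$ the set $E_N(z',L)$ contains a finite union $E$ of disjoint closed discs whose logarithmic capacity satisfies
$$\log(2r/\operatorname{cap}E)\le D(z')+L+1.\tag{5}$$

We suppress $z'$ from the notation. Since $D<\infty$, the function $G$ has finitely many critical points on $I$. Together with the points in (ii) they form a compact null set. So there is a finite union $J$ of closed arcs in the interior of $I$, with $|J|$ arbitrarily close to $|I|$, such that $G$ is univalent and bi-Lipschitz near $J$.

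Let $\epsilon_1,\dots,\epsilon_K$ be the $N$th roots of unity in $J$, so that $K/N\to|J|$. By (3) we can choose a branch of $\log Y_1$ near $J$. For large $N$, the contraction principle gives solutions $\zeta_k=\epsilon_k+O(1/N)$ of
$$\zeta=\epsilon_k\exp\big(N^{-1}\log Y_1(\zeta)\big).$$
The distances $|\zeta_k-\zeta_l|$ and $|\epsilon_k-\epsilon_l|$ are comparable, uniformly in $N$. Also $|\zeta_k|^N\le3e^{-a}<1$. Hence, for large $N$, the disc of radius $N^{-2}e^{-NL}$ about $\zeta_k$ lies in $O^*$, and on it $|\zeta^N-Y_1|=O(N^{-1}e^{-NL})$.

It follows that $E_N$ contains the union $E$ of the disjoint closed discs of radius $N^{-3}e^{-NL}$ about the points $G(\zeta_k)$. Spreading mass $1/K$ uniformly on each boundary circle, we get
$$\log\operatorname{cap}E\ge\frac1{K^2}\sum_{k\ne l}\log|G(\zeta_k)-G(\zeta_l)|-\frac{NL+3\log N}{K}.$$
The sum converges to the mean of $\log|G(\zeta)-G(\tilde\zeta)|$ over $J\times J$. The terms near the diagonal cause no trouble, because $|G(\zeta_k)-G(\zeta_l)|$ is comparable to $|\epsilon_k-\epsilon_l|$. Thus
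$$\limsup_{N\to\infty}\log\frac{2r}{\operatorname{cap}E}\le\frac{|I|^2}{|J|^2}D+\frac L{|J|}.$$
Since $L/|I|<L+1$, a suitable choice of $J$ proves (5).

There are finitely many pairs $(a,L)$, and the mean of $D$ on $T_a$ is at most $C$. We can therefore fix one $N$ such that, for each pair and for $z'$ in a subset of $T_a$ of measure at least $\frac12$, the set $E_N(z',L)$ contains a finite union of closed discs $E$ with
$$\log(2r/\operatorname{cap}E)\le L+C.\tag{6}$$
We take the unit pole $\Psi=\Psi_N\circ F^{-1}$ at $F(0,0)\in U$.

*Step 3: a Schwarz lemma.* Let $w\le0$ be $\omega$-plurisubharmonic with $w\le\Psi+O(1)$, and suppose that the conclusion of the lemma fails for $w$. Let $\varrho$ be a potential of $\omega$ in the chart with $-C\le\varrho\le0$ on $\overline P_1$. Put $\varphi=w+\varrho$ and
$$m(x,x')=\max\{\varphi(z):|z_1|\le e^x,\ \|z'\|\le e^{x'}\}\qquad(x,x'\le0).$$
This function is convex, nonpositive and nondecreasing in each variable. For large $t$,
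$$m(-t,-t)\ge-c't-C\ge-t.\tag{7}$$

Put $r_1=3e^{L-a}<\frac12$ and $\lambda=m(-t,L-a+2)\in[-t,0]$. By (a), $w\circ F\le\lambda+C$ on $I\times\{\|y\|\le r_1\}$. The maximum principle in $\zeta$ shows that the plurisubharmonic function
$$\Phi=w\circ F+H-\lambda\varpi(\zeta)-C$$
is nonpositive on $\Delta\times\{\|y\|<r_1\}$. Hence
$$\Phi^*(s,y)=\max\{\Phi(\zeta,y):\ y_1-\zeta^N=s\}$$
is plurisubharmonic and nonpositive on $\{|s|<\frac12,\ \|y\|<r_1\}$. Near the origin it is at most $\max(\frac1N\log|s|,\log\|y\|)+O(1)$. The subharmonic Schwarz lemma on the discs $\xi\mapsto(\xi^Ns,\xi y)$ gives
$$\Phi^*(s,y)\le\max\Big(\frac1N\log|2s|,\ \log\frac{\|y\|}{r_1}\Big).$$
By (3), $\Phi(\zeta,Y(\zeta,z'))\le-L$ at every $\zeta$ occurring in the definition of $E_N(z',L)$. At these points $-H\le C$ and $\lambda\varpi\le\lambda+1$. Therefore
$$\varphi(\cdot,z')\le\lambda-L+C\quad\text{on }E_N(z',L),\qquad z'\in T_a.\tag{8}$$

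*Step 4: an inequality for $m$.* Let $z'$ and $E$ be as in (6), and put $\Lambda=\log(2r/\operatorname{cap}E)>0$. The Green function of $\mathbb C\setminus E$ with pole at infinity is at most $\Lambda$ on $|z_1|\le r$, and at least $\Lambda+L-\log4$ on $|z_1|=e^Lr$. By (6), the quotient of these two numbers is at most
$$\vartheta_L=\frac{L+C}{2L+C-\log4}<1,$$
and $\vartheta_L\to\frac12$ as $L\to\infty$. The maximum principle and (8) give
$$\psi(z'):=\max_{|z_1|\le r}\varphi(z_1,z')\le M:=\vartheta_L\,m(L-t,-a)+(1-\vartheta_L)(\lambda-L+C).$$
(If $\lambda-L+C>m(L-t,-a)$, this inequality is trivial.)

The function $\psi$ is plurisubharmonic. It is at most $m(-t,-a)$ on $T_a$, and at most $M$ on half of $T_a$. The Poisson kernel of $T_a$ at points with $\|z'\|\le e^{-a-1}$ is bounded below by a positive constant depending only on $n$. Hence
$$m(-t,-a)-M\le C\big(m(-t,-a)-m(-t,-a-1)\big)\le Ct/a,$$
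where the last inequality uses convexity and (7). We have proved
$$m(-t,-a)\le\vartheta_L\,m(L-t,-a)+(1-\vartheta_L)\big(m(-t,L-a+2)-L\big)+Ct/a.\tag{9}$$

*Step 5: conclusion.* Suppose that a function $w$ as in Step 3 exists for infinitely many $t$. By (7) and convexity, the corresponding functions $t^{-1}m(tx,tx')$ are locally uniformly bounded on $(-\infty,0)^2$. A subsequence converges locally uniformly to a convex function $\hat m\le0$, nondecreasing in each variable, with $\hat m(-1,-1)\ge-c'$.

Let $-1<\xi<\xi+\ell<0$. Taking $a=\lfloor-\xi t\rfloor$ and $L=\lfloor\ell t\rfloor$ in (9), we obtain
$$\big[\hat m(-1+\ell,\xi)-\hat m(-1,\xi)\big]+\big[\hat m(-1,\xi+\ell)-\hat m(-1,\xi)\big]\ge\ell.$$
Choose $\xi$ at which $\hat m(-1,\cdot)$ is differentiable, and let $d(v)$ be the one-sided derivative of $\hat m$ at $(-1,\xi)$ in the direction $v$. Then $d$ is subadditive and $d(0,-1)=-d(0,1)$. Letting $\ell\to0$, we find
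$$d(1,1)\ge d(1,0)+d(0,1)\ge1.$$
Thus $0\ge\hat m(-1+s,\xi+s)\ge\hat m(-1,\xi)+s$ for $0<s<-\xi$. It follows that $\hat m(-1,-1)\le\hat m(-1,\xi)\le\xi$. Letting $\xi\to-1$ contradicts $c'<1$. This proves Lemma 2. $\square$

We call $\phi\in PSH(X,\theta)$ *regular* if $\phi\le0$, $e^\phi$ is continuous, $Z=\{\phi=-\infty\}$ is analytic, $\phi$ is smooth outside $Z$, and $\theta_\phi\ge s\omega$ for some $s>0$. By Demailly's regularization theorem [DP, Theorem 3.2], any potential $\le-1$ of a Kähler current in the class is a decreasing limit of regular functions. This has the following consequence.

* **(F5)** If $u\in PSH(X,\theta)$ and $u\le-1$, there are regular $\phi_k$ with $\phi_k\to u$ in capacity and $\int_X MA(\phi_k)\to V$.

Indeed, let $u_{\min}\le0$ have minimal singularities and let $\rho\le-1$ be the potential of a Kähler current. The functions $(1-\frac1k)\max(u,u_{\min}-k)+\frac1k\rho$ converge to $u$ in capacity and have mass at least $(1-\frac1k)^nV$. Regularize them and apply (F1) and (F4).

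Let $\phi$ be regular. At each $p\notin Z$ fix coordinates $z$ and a potential $\varrho$ of $\theta$ such that
$$\phi+\varrho=\tfrac12|z|^2+O(|z|^3).$$
We call $K=\{|z|\le R\}$ a *normal ball*. It satisfies $MA(\phi)(K)=(1+O(R))R^{2n}$. Given an open set $W$ and $\eta>0$, Vitali's covering theorem provides finitely many disjoint normal balls $K_i\subset W\setminus Z$ with
$$MA(\phi)(K_i)<\eta,\qquad MA(\phi)\Big(W\setminus\bigcup K_i\Big)<\eta.\tag{10}$$
Their radii may be required to lie below any given positive function of the centre.

The next lemma moves the mass of $W$ to a prescribed place, while hardly changing $\phi$ away from $W$.

**Lemma 3.** *Let $\phi$ be regular, let $W\subset X$ be open, and let $\nu$ be a positive measure on $X$ with $\nu(X)=MA(\phi)(W)$. There are $w_j\in PSH(X,\theta)$ with $w_j\le\phi$ such that*
$$MA(w_j)\to\mathbf 1_{X\setminus W}MA(\phi)+\nu\quad\text{weakly},$$
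*and $Cap_n(Q\cap\{w_j<\phi-s\})\to0$ for every $s>0$ and every compact $Q\subset X\setminus\overline W$.*

*Proof.* Fix $\eta>0$. For a normal ball $K$ of radius $R$, put $R_1=(1+\eta)R$ and $c=(1+\eta)R_1^2$. We first show that if $R$ is small, then every nonempty open set $U$ contains a unit pole $\Psi$ such that
$$w\in PSH(X,\theta),\quad w\le\phi,\quad w\le c\Psi+O(1)\quad\Longrightarrow\quad w<\phi\ \text{ on }K.\tag{11}$$

Apply Lemma 2 with $R_1^2<c'<c$. If $t$ is large, the inequality
$$w+\varrho\le\max_{|z|=R_1}(\phi+\varrho)+R_1^2\log\frac{\max(|z|,e^{-t})}{R_1}$$
holds for $|z|\le e^{-t}$ and for $|z|=R_1$. By the three circles theorem it holds for $|z|\le R_1$. For large $t$ it gives $w<\phi$ on $|z|\le e^{-t}$. On the rest of $K$ it gives
$$w-\phi\le R_1^2\big(\tfrac12+\log x-\tfrac12x^2\big)+O(R^3),\qquad x=\frac{|z|}{R_1}\le\frac1{1+\eta}.$$
The bracket is at most a negative number depending only on $\eta$. This proves (11).

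Choose balls $K_i$ as in (10), small enough that (11) holds and that the associated numbers $c_i$ satisfy $c_i^n=(1+O(\eta))MA(\phi)(K_i)$. As $\eta\to0$, the weights $c_i^n$ tend to zero uniformly and their sum tends to $\nu(X)$. We can thus choose points $a_i\notin Z$ such that $\sum c_i^n\delta_{a_i}\to\nu$ weakly. Take unit poles $\Psi_i$ as in (11), at points $q_i\notin Z$ within distance $\eta$ of $a_i$.

Let $B_i\Subset X\setminus Z$ be a ball about $q_i$ of diameter less than $\eta$, near whose closure $\Psi_i$ and a potential $\varrho_i$ of $\theta$ are defined. Choose $C_i$ so that $c_i\Psi_i-\varrho_i+C_i>\phi$ on $\partial B_i$, and put
$$f_i^A=\max(c_i\Psi_i,-A)-\varrho_i+C_i\quad\text{on }B_i.$$
Let $f^A$ be the pointwise minimum of $\phi$ and those $f_i^A$ that are defined at the point. It is continuous on $X\setminus Z$, and it equals $\phi$ near $Z$. Let $w^A$ be its largest $\theta$-plurisubharmonic minorant. Then $w^A-\phi$ is bounded, so $\int_X MA(w^A)=\int_X MA(\phi)$ by (F1). By balayage [BT1], $MA(w^A)$ is carried by $\{w^A=f^A\}$.

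As $A\to\infty$, the functions $w^A$ decrease either to $-\infty$ or to a function to which (11) applies for every $i$. In both cases the compact sets $K_i\cap\{w^A\ge\phi\}$ decrease to the empty set. Fix $A$ so large that they are empty and that $\sigma_i=MA(f_i^A)$ has mass $c_i^n$ in $B_i$. Write $w=w^A$. By (F2),
$$\alpha:=\mathbf 1_{\{w=\phi\}}MA(w)\le\mathbf 1_{X\setminus\bigcup K_i}MA(\phi),\qquad\mathbf 1_{\{w<\phi\}}MA(w)\le\sum\sigma_i.$$
The two left-hand sides have total mass $\int_X MA(\phi)$. The total mass of the two right-hand sides tends to the same number as $\eta\to0$. So in each inequality the difference of the two sides tends to zero in mass. Hence $\alpha\to\mathbf 1_{X\setminus W}MA(\phi)$ in total variation, and $MA(w)$ has the required weak limit.

It remains to estimate the capacity. Choose a smooth function $0\le\chi\le1$ equal to $1$ on $Q$, whose support $\Sigma$ does not meet $W$. It suffices to treat $s$ so small that $\theta_\phi\ge s\omega$ and $\phi-s\chi\in PSH(X,\theta)$. For $v\in PSH(X,\omega)$ with $-1\le v\le0$, put
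$$\tilde w=\max(w,\ \phi-s\chi,\ \phi+sv).$$
This function equals $\phi$ on $X\setminus\Sigma$, equals $w$ on $\Sigma\cap\{w=\phi\}$, and equals $\phi+sv$ on $Q\cap\{w<\phi-s\}$. These three sets are disjoint, and $\theta_{\phi+sv}\ge s\omega_v$. By (F1), and by (F2) on $X\setminus Z$,
$$\int_X MA(\phi)=\int_X MA(\tilde w)\ge MA(\phi)(X\setminus\Sigma)+\alpha(\Sigma)+s^n\int_{Q\cap\{w<\phi-s\}}\omega_v^n.$$
Therefore $s^nCap_n(Q\cap\{w<\phi-s\})\le MA(\phi)(\Sigma)-\alpha(\Sigma)$, which tends to zero with $\eta$. Taking $\eta=1/j$ finishes the proof. $\square$

We also need to be able to discard mass.

**Lemma 4.** *Let $\phi$ be regular, let $W$ be open, and let $0\le b\le MA(\phi)(W)$. There are regular $\phi_j\le\phi$, each equal to $\phi$ outside a compact subset of $W$, such that $MA(\phi_j)(W)\to b$ and $\phi_j\to\phi$ in $Cap_{n-1}$.*

*Proof.* Fix $0<\eta<1$ and a normal ball $K$ with centre $p$ and radius $R$. Choose a smooth nondecreasing function $\gamma(s)\ge e^{2s}$ that equals $e^{2s}$ for $s\ge\log R$ and equals $(1-\eta)R^2$ near $-\infty$. Put
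$$\psi(z)=-\int_{\log|z|}^\infty\big(\gamma(s)-e^{2s}\big)\,ds.$$
Then $\psi=0$ outside $K$, the function $\psi+\frac12|z|^2$ is plurisubharmonic, and $R^2\log(|z|/R)\le\psi\le0$ on $K$. For small $R$, the function $\phi+(1-\eta)\psi$ is regular. Near $p$ it differs from $(1-\eta)^2R^2\log|z|$ by a smooth function. By Stokes' theorem, its non-pluripolar mass in $K$ is $MA(\phi)(K)-(1-\eta)^{2n}R^{2n}$.

The currents $\omega_v^{n-1}$ in the definition of $Cap_{n-1}$ are closed and positive, of bidimension $(1,1)$, and of fixed mass. Lelong's monotonicity formula therefore gives $Cap_{n-1}(|z|<s)\le C_ps^2$. For small $R$ it follows that
$$Cap_{n-1}(\psi<-\eta)\le C_pR^2e^{-2\eta/R^2}\le\eta\,MA(\phi)(K).$$

Choose such small balls as in (10), and make this modification in one ball after another. Each step removes mass less than $\eta$, and after all the steps the mass of $W$ is $O(\eta)$. Stop when it is within $O(\eta)$ of $b$. The set where $\phi$ has been lowered by more than $\eta$ has $Cap_{n-1}$ at most $\eta V$. Now let $\eta\to0$. $\square$

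We can now prove the two approximation theorems.

*Proof of Theorem 1.* If such a sequence exists, then $\mu(X)\le V$, and (F3) gives $\mu\ge\kappa_t(u)MA(u)$ for all $t$. Hence $\mu\ge MA(u)$.

Conversely, let $\nu=\mu-MA(u)\ge0$ and $\mu(X)\le V$. We may assume $u\le-1$. Take $\phi_k$ as in (F5). By (F3) we can let $t_k\to\infty$ so slowly that both $\kappa_{t_k-1}(\phi_k)MA(\phi_k)$ and $\kappa_{t_k}(\phi_k)MA(\phi_k)$ converge to $MA(u)$. Put
$$W_k=\{\phi_k<-t_k\},\qquad Q_k=\{\phi_k\ge1-t_k\}.$$
Then $Q_k$ is a compact subset of $X\setminus\overline W_k$, and $Cap_n(X\setminus Q_k)\to0$ by (F4). Since $\kappa_{t_k-1}(\phi_k)\le\mathbf 1_{X\setminus W_k}\le\kappa_{t_k}(\phi_k)$, we have
$$\mathbf 1_{X\setminus W_k}MA(\phi_k)\to MA(u),\qquad MA(\phi_k)(W_k)\to V-\int_X MA(u)\ge\nu(X).$$

By Lemma 4 there are regular $\phi_k'$, equal to $\phi_k$ near $X\setminus W_k$, with $MA(\phi_k')(W_k)\to\nu(X)$. Choose positive measures $\nu_k\to\nu$ having these masses. Apply Lemma 3 to $\phi_k'$, $W_k$ and $\nu_k$, and take a sufficiently late term $u_k$ of the resulting sequence. Then
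$$MA(u_k)\to MA(u)+\nu=\mu,\qquad Cap_n\big(Q_k\cap\{|u_k-\phi_k|>1/k\}\big)<1/k.$$
In particular $u_k\to u$ in capacity.

Suppose now that $\mu(X)=V$. The function $\max(u_k,u_{\min}-A_k)$ has minimal singularities. Its measure has mass $V$ and coincides with $MA(u_k)$ on $\{u_k>u_{\min}-A_k\}$. Since $\int_X MA(u_k)\to V$, these functions can replace $u_k$ if $A_k$ grows fast enough.

When $\theta$ is Kähler they are bounded. Each is then a decreasing limit of smooth strictly $\theta$-plurisubharmonic functions [BK], and the measures converge along such sequences [BT1]. A diagonal argument completes the proof. $\square$

**Corollary 1.** *A function $u\in PSH(X,\theta)$ belongs to $\mathcal E(X,\theta)$ if and only if $MA(u_j)$ converges weakly for every sequence $u_j\in\mathcal E(X,\theta)$ that tends to $u$ in capacity. When $\theta$ is Kähler, it suffices to test smooth sequences.*

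*Proof.* If $u\in\mathcal E(X,\theta)$, the only measure allowed by Theorem 1 is $MA(u)$. Otherwise $b=V-\int_X MA(u)$ is positive. Interlace two sequences whose measures tend to $MA(u)+b\delta_p$ and $MA(u)+b\delta_q$, with $p\ne q$. $\square$

*Proof of Theorem 2.* Assume $u\le-1$. By (F5), and by Lemma 4 with $W=X$ and $b=0$, there are regular $\phi_k\to u$ in $Cap_{n-1}$ with $\varepsilon_k=\int_X MA(\phi_k)\to0$. The measures
$$\mu_k=MA(\phi_k)+(1-\varepsilon_k/V)\mu$$
have mass $V$, dominate $MA(\phi_k)$, and converge to $\mu$. Apply Theorem 1 to each pair $(\phi_k,\mu_k)$ and pass to a diagonal sequence. $\square$

## 3. The Domain of the Complex Monge–Ampère Operator

In this section $\theta=\omega$. Iterating Theorem 2, we construct a function that loses no mass in degree $n-1$, although its Monge–Ampère measure is completely undetermined by decreasing approximation.

**Theorem 3.** *There are $u\in PSH(X,\omega)$ and smooth functions $u_k\searrow u$ with $\omega_{u_k}>0$ such that*
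$$\int_X\langle\omega_u^{n-1}\rangle\wedge\omega=V$$
*and every positive measure of mass $V$ is a weak cluster point of $\omega_{u_k}^n$. In particular, $\mathcal E(\omega,\omega)\not\subset DMA(X,\omega)$ on every compact Kähler surface.*

*Proof.* Let $d$ metrize weak convergence of positive measures of mass $V$. Let $(\mu_k)$ be a sequence of such measures all of whose tails are dense. Start with $u_1=-1$ and $t_0=1$. Given $u_k$, choose
$$t_k\ge\max\big(t_{k-1}+1,\ \|u_k\|_\infty+2\big).$$
Apply Theorem 2 to $u_k-2^{-k-1}$ and $\mu_k$. The approximants converge in $L^1$, so by Hartogs' lemma they eventually lie below $u_k$. We obtain a smooth $u_{k+1}<u_k$ with $\omega_{u_{k+1}}>0$ and
$$d(\omega_{u_{k+1}}^n,\mu_k)<1/k,\qquad Cap_{n-1}(u_{k+1}<u_k-2^{-k})\le2^{-k}t_k^{-n}.$$
The first inequality gives the assertion about cluster points.

Let $u=\lim u_k$. Outside the union over $l\ge k$ of the sets $\{u_{l+1}<u_l-2^{-l}\}$, we have $u\ge u_k-1>-t_k$. Hence
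$$Cap_{n-1}(u\le-t_k)\le t_k^{-n}.$$
In particular $u\not\equiv-\infty$. Put $v_k=\max(u,-t_k)$. Since $\omega_{v_k}\le t_k\,\omega_{v_k/t_k}$ and $-1\le v_k/t_k\le0$,
$$\int_{\{u>-t_k\}}\omega_{v_k}^{n-1}\wedge\omega\ge V-t_k^{n-1}Cap_{n-1}(u\le-t_k)\ge V-\frac1{t_k}.$$
The left-hand side increases to $\int_X\langle\omega_u^{n-1}\rangle\wedge\omega$, which therefore equals $V$.

For $n=2$ this says that $\omega_u\wedge\omega$ does not charge $\{u=-\infty\}$, that is, $u\in\mathcal E(\omega,\omega)$. Since $\omega_{u_k}^n$ diverges, $u\notin DMA(X,\omega)$. $\square$
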